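# A short, self-contained proof of Elsholtz's bound for Egyptian fractions with restricted denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elsholtz proved that for squarefree $P$ and large $k$, odd if $P$ is even, there are at least $\exp\exp(c(P)k/\log k)$ ways to write $1$ as a sum of $k$ distinct unit fractions with denominators $\equiv\pm1 \pmod P$. We give a short proof that repeats a single operation, splitting the largest denominator into three. It uses neither primitive prime divisors nor any earlier theorem on unit fractions. It works for every modulus $P$ and gives the absolute constant $c=1/13$.

## 1. Introduction

Fix an integer $P\ge2$. A *solution* is a finite set $X$ of positive integers, each congruent to $\pm1$ modulo $P$, such that
$$\sum_{x\in X}\frac1x=1 .$$
Let $S_P(k)$ be the number of solutions with $k$ elements. The case $P=2$ is that of odd denominators. If $P$ is even, then clearing denominators and reducing modulo $2$ shows that every solution has odd size.

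**Theorem.** *Let $P\ge 2$ be an integer. Let $k$ be sufficiently large in terms of $P$, and odd if $P$ is even. Then*
$$S_P(k)\ \ge\ \exp\left(\exp\left(\frac{k}{13\log k}\right)\right).$$

### Previous results

For odd denominators, Chen, Elsholtz and Jiang [CEJ] proved the lower bound $2^{(1/2+o(1))k^2}$. For unrestricted denominators, Konyagin [K] proved the lower bound $\exp\exp(ck/\log k)$. Elsholtz [E] then proved the Theorem for squarefree $P$, with an unspecified constant $c(P)>0$ in place of $1/13$. His is the only complete proof of this result that I know. The survey [BE] sketches a variant using the numbers $2^t-1$, and refers to [E] and [K] for the details.

In 2026 OpenAI obtained the optimal order $\exp\exp(ck)$ for unrestricted denominators. Bloom and van Doorn [BD] give a simplified proof, which uses a sum-product estimate and Vinogradov's three primes theorem. That proof does not control the residue classes of the denominators, so it does not give the Theorem.

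### What is new

The main contribution is the proof. The statement is also slightly stronger than that of [E]: the modulus need not be squarefree, and the constant does not depend on it. (The closing remark of [E] suggests that the constant there may be exponentially small in $P$.) The order $k/\log k$ is unchanged.

We keep the plan of [CEJ, K, E], which is to produce a denominator with many divisors and then split it in many ways. The idea of reaching $P^t-1$ by doubling and incrementing $t$ is taken from [E]. There are three simplifications.

1. **One operation, with no collisions.** The proof in [E] uses three splitting identities and auxiliary expansions of $P-2$, $1$ and $P$. It needs separate arguments to remove repeated denominators and to adjust the number of terms. We ask only that the largest denominator be *divisible* by $P^t-1$. One three-term split then raises $t$, adjusts the number of terms, and produces the many solutions. It is always applied to the largest denominator, so distinctness is automatic.

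2. **No primitive prime divisors.** The Bang–Zsigmondy theorem is replaced by the observation that the numbers $P^d-1$ have distinct subset products.

3. **No imported existence theorem.** The proof in [E] quotes the theorem of van Albada and van Lint [AL] on reciprocals of arithmetic progressions. We need just one starting solution of each possible parity. For odd denominators this is a one-line example. For general $P$ we construct it directly in Section 3.

## 2. Proof of the Theorem

An integer is odd exactly when it is $\pm1$ modulo $4$, so $S_2(k)=S_4(k)$. We therefore assume from now on that $P\ge3$. Write $\tau(n)$ for the number of positive divisors of $n$, and put
$$M_t=P^t-1\qquad(t\ge1).$$
Note that $M_t\ge2$, and that $M_d\mid M_t$ whenever $d\mid t$.

Our one operation is a form of the classical splitting of a unit fraction by divisors of its denominator.

**Lemma 1 (splitting).** *Let $n$ be the largest element of a solution. Let $a<b<c$ be positive divisors of $n$ with $a\equiv b\equiv -c\pmod P$, and put $s=a+b+c$. Replacing $n$ by*
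$$\frac{ns}{c},\qquad \frac{ns}{b},\qquad \frac{ns}{a}$$
*gives a solution with two more elements, whose largest element is $ns/a$.*

*Proof.* We have $n<ns/c<ns/b<ns/a$, and the three new reciprocals sum to $1/n$. Since $s\equiv a\equiv b\equiv-c$, the new integers are congruent to $-n$, $n$, $n$ modulo $P$. ∎

For $t\ge2$, call a solution *$t$-good* if its largest element is divisible by $M_1M_t$.

**Lemma 2 (a starting solution).** *There is a $2$-good solution. If $P$ is odd, there are $2$-good solutions of both odd and even size.*

For odd denominators we have $P=4$ and $M_1M_2=45$. Since $10395=45\cdot231$, this case of the lemma is proved by the known identity
$$1=\frac13+\frac15+\frac17+\frac19+\frac1{11}+\frac1{15}+\frac1{21}+\frac1{135}+\frac1{10395}.$$
The general case is proved in Section 3.

**Lemma 3 (raising $t$).** *Suppose there is a $2$-good solution of size $k_0$. Let $t\ge2$. Then there is a $t$-good solution of every size $k\ge k_0+6\log_2t$ with $k\equiv k_0\pmod 2$.*

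*Proof.* Suppose the largest element $n$ of a solution is divisible by $M_uM_v$, where $1\le u<v$. Apply Lemma 1 with
$$(a,b,c)=(M_u,\ M_v,\ M_uM_v),\qquad s=(M_u+1)(M_v+1)-1=M_{u+v}.$$
The new largest element $nM_{u+v}/M_u$ is divisible by $M_vM_{u+v}$.

Starting from a $v$-good solution and doing this twice, we obtain largest elements divisible in turn by
$$M_1M_v\ \longrightarrow\ M_vM_{v+1}\ \longrightarrow\ M_{v+1}M_{2v+1}.$$
Now $M_1$ divides every $M_j$. So after one split the solution is both $v$-good and $(v+1)$-good, and after two it is $(2v+1)$-good. In particular, at most three splits take us from $v$ to either of $2v+1$ and $2v+2$.

From $2$ we reach $3$ and $4$ in one and two splits. Every $t\ge5$ equals $2v+1$ or $2v+2$ with $2\le v<t/2$. By induction, every $t\ge2$ is reached in at most $3\log_2t$ splits, each adding two elements. Further splits with $(u,v)=(1,t)$ keep the solution $t$-good and bring its size up to $k$. ∎

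**Lemma 4 (many divisors).** *If $t$ has $r$ distinct prime factors, then $\tau(M_t)\ge 2^{2^r/(r+1)}$.*

*Proof.* The number $t$ has $L=2^r$ squarefree divisors. For each set $U$ of them, the product $\prod_{d\in U}M_d$ divides $M_t^L$.

These $2^L$ products are distinct. Otherwise, take two different sets with equal products, cancel their common indices, and let $d$ be the least index remaining on either side. All other remaining factors are $-1$ modulo $P^{d+1}$, so $M_d\equiv\pm1\pmod{P^{d+1}}$. This is impossible, since $1<M_d<P^{d+1}-1$.

Write $M_t=\prod p^{e_p}$ with all $e_p\ge1$. Then
$$2^L\le\tau(M_t^L)=\prod_p(2^re_p+1)\le\prod_p(e_p+1)^{r+1}=\tau(M_t)^{r+1}.\qquad ∎$$

**Proof of the Theorem.** By Lemma 2 there is a $2$-good solution of size $k_0\equiv k\pmod 2$, with $k_0$ bounded in terms of $P$. (If $P$ is even, both $k_0$ and $k$ are odd.) Put
$$m=\left\lfloor\frac{k-2-k_0}{12}\right\rfloor,\qquad t=\binom{2m}{m}\le4^m.$$
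By Lemma 3 there is a $t$-good solution of size $k-2$. Let $n$ be its largest element.

Some residue class modulo $P$ contains at least $\tau(M_t)/P$ divisors of $M_t$. Let $b$ be the largest of these, and let $a$ be any other. Since $(P-1)M_t\mid n$, Lemma 1 applies to the triple $a<b<(P-1)b$. It gives a solution of size $k$ with largest element $n(1+Pb/a)$. Different choices of $a$ therefore give different solutions. If $t$ has $r$ distinct prime factors, Lemma 4 yields
$$S_P(k)\ \ge\ \frac{\tau(M_t)}P-1\ \ge\ \frac{2^{2^r/(r+1)}}{P}-1. \tag{1}$$

We bound $r$ by the usual Chebyshev–Erdős argument. The exponent of a prime $p$ in $t$ is $\sum_{i\ge1}(\lfloor 2m/p^i\rfloor-2\lfloor m/p^i\rfloor)$. Each term is $0$ or $1$, and vanishes when $p^i>2m$. So every prime power dividing $t$ is at most $2m$, and
$$(2m)^r\ge t\ge \frac{4^m}{2m+1}.$$
As $2m=k/6+O_P(1)$, this gives $r\ge\left(\frac{\log2}{6}+o(1)\right)k/\log k$ for fixed $P$ and $k\to\infty$. Hence, by (1),
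$$\log\log S_P(k)\ \ge\ (\log2+o(1))\,r\ \ge\ \left(\frac{(\log2)^2}{6}+o(1)\right)\frac{k}{\log k}.$$
Finally, $(\log 2)^2/6>0.08>1/13$. ∎

## 3. The starting solution

It remains to prove Lemma 2 for general $P$. The existence of expansions with denominators in an arithmetic progression goes back to [AL]; see also Graham [G]. We use the standard device of approximating $1$ from below and expanding the remainder in a mixed radix.

Put
$$q_i=1+iP\quad(i\ge0),\qquad Q_j=q_0q_1\cdots q_j,\qquad B_j=\{Q_j/q_i:0\le i<j\}\quad(j\ge1).$$
The elements of the block $B_j$ are $1$ modulo $P$ and lie in $(Q_{j-1},Q_j]$. In particular, the blocks are disjoint. Let $h=\binom{2P+2}{2}+2$.

**Step 1: one digit.** *Let $j>h$. Let $a$ and $\ell$ be integers with $q_j-2<a<2q_j$, $\ 3\le \ell\le 2P+2$ and $\ell\equiv a\pmod P$. Then $a/Q_j$ is the sum of the reciprocals of $\ell$ distinct elements of $B_j$.*

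We must write $a$ as a sum of $\ell$ distinct numbers $q_i$ with $i<j$. Equivalently, we need $\ell$ distinct indices in $\{0,\dots,j-1\}$ whose sum is $(a-\ell)/P$, an integer in $[j-3,2j]$. Sums of $\ell$ distinct indices take every integer value from $\binom\ell2$ to $\ell(j-1)-\binom\ell2$. This range contains $[j-3,2j]$, because $\binom\ell2\le j-3$ and $\ell\ge3$.

**Step 2: approximation.** The reciprocals of the elements of all the blocks have sum at most $\sum_{j\ge1} j/Q_{j-1}<\infty$, whereas $\sum_i1/q_i$ diverges. So the numbers $q_i>Q_h$ that lie in no block have a divergent sum of reciprocals. Subtract these reciprocals from $1$, one at a time, until the remainder first falls below $2/Q_h$. Each is less than $1/Q_h$, so we obtain a finite set $F$ of numbers $q_i$, disjoint from all the blocks, with
$$\rho:=1-\sum_{x\in F}\frac1x,\qquad 1\le\rho Q_h<2 .$$

The number $A=M_1M_2$ exceeds $1$ and is $1$ modulo $P$. Choose $J>h$ so large that $F\cup\{A,A^2\}\subseteq\{q_0,\dots,q_{J-1}\}$. Then $\rho Q_J$ is an integer.

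**Step 3: expansion.** For $h\le j<J$, let $\theta_j\in[1,2)$ be congruent to $\rho Q_j$ modulo $1$, and put $\theta_J=0$. Thus $\theta_h=\rho Q_h$, and $\theta_j-\rho Q_j$ is an integer for all $h\le j\le J$. It follows that the numbers
$$a_j=q_j\theta_{j-1}-\theta_j\qquad(h<j\le J)$$
are integers with $q_j-2<a_j<2q_j$, and
$$\sum_{j=h+1}^J\frac{a_j}{Q_j}=\sum_{j=h+1}^J\left(\frac{\theta_{j-1}}{Q_{j-1}}-\frac{\theta_j}{Q_j}\right)=\rho .$$
Expand each $a_j/Q_j$ by Step 1, using $\ell_j$ elements of $B_j$, where $3\le\ell_j\le P+2$ and $\ell_j\equiv a_j\pmod P$. Together with $F$, these elements form a solution.

Its largest element lies in $B_J$, so it is the product of all but one of $q_0,\dots,q_J$. At least one of the factors $A$ and $A^2$ remains, so the solution is $2$-good. Using $\ell_J+P$ in place of $\ell_J$ gives a $2$-good solution with $P$ more elements. If $P$ is odd, the two sizes have opposite parity. This proves Lemma 2 and completes the proof of the Theorem. ∎

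## References

[AL] P. J. van Albada and J. H. van Lint, *Reciprocal bases for the integers*, Amer. Math. Monthly 70 (1963), 170–174.

[BD] T. F. Bloom and W. van Doorn, *Optimal bounds for the length and number of unit fraction representations*, arXiv:2611.33241 (2026).

[BE] T. F. Bloom and C. Elsholtz, *Egyptian fractions*, Nieuw Archief voor Wiskunde (2022); arXiv:2210.04496.

[CEJ] Y.-G. Chen, C. Elsholtz and L.-L. Jiang, *Egyptian fractions with restrictions*, Acta Arith. 154 (2012), 109–123.

[E] C. Elsholtz, *Egyptian fractions with odd denominators*, Q. J. Math. 67 (2016), 425–430; arXiv:1606.02117.

[G] R. L. Graham, *On finite sums of unit fractions*, Proc. London Math. Soc. 14 (1964), 193–207.

[K] S. V. Konyagin, *Double exponential lower bound for the number of representations of unity by Egyptian fractions*, Math. Notes 95 (2014), 277–281.
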